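# Bulk universality from the global law: a short proof of the Erdős–Schlein–Yau–Yin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős, Schlein, Yau and Yin proved bulk universality for Wigner and sample covariance matrices with smooth entries. We give a short proof that uses no local semicircle or Marchenko–Pastur law. When two Dyson Brownian motions are driven by the same noise, gap discrepancies of opposite sign cancel, even at almost macroscopic distance. The global law, with any polynomial rate, therefore forces the gaps to agree on average. We also give a separate short proof of their general relaxation theorem for convex log-gases, with the same error bounds.

## 1. Results

The main result of [ESYY] is its Theorem 3.1, on matrices. It is deduced there from a general Theorem 2.1, on log-gases. We prove both, independently of each other. Throughout, $N$ is large and $c,C>0$ do not depend on $N$.

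The matrices are built from independent real *coordinates* of mean 0 and variance 1.

* **Wigner matrices** ($\beta=1,2,4$). $H$ is an $N\times N$ real, complex or quaternion self-adjoint matrix. Each real component of an entry above the diagonal is a coordinate times $(\beta N)^{-1/2}$. Each diagonal entry is a coordinate times $(2/\beta N)^{1/2}$.
* **Covariance matrices** ($\beta=1,2$). $H=A^*A$, where $A$ is $M\times N$ and $d=N/M\in(0,1)$ is fixed. Each real component of an entry of $A$ is a coordinate times $(\beta M)^{-1/2}$.

Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues of $H$, and $\lambda^G$ those of the corresponding Gaussian matrix. Let $\rho$ be the semicircle or Marchenko–Pastur density. For a vector $f$, write $\nabla f_k=f_{k+1}-f_k$.

Fix $n\ge1$, a compactly supported $O:\mathbb R^n\to\mathbb R$, and an interval $I=[E-b,E+b]$ on which $\rho>0$. For a random configuration $\lambda$ with symmetrized $n$-point marginal $p^{(n)}$, put
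$$\langle O\rangle_\lambda=\int_I\frac{dr}{2b}\int_{\mathbb R^n}\frac{O(v)}{\rho(E)^n}\,p^{(n)}\Big(r+\frac{v_1}{N\rho(E)},\dots,r+\frac{v_n}{N\rho(E)}\Big)dv .$$
Up to the factor $N^n(N-n)!/N!\to1$, this equals $\frac1{2b}\mathbb E\int_IY(r)\,dr$, where
$$Y(r)=\sum_{i_1,\dots,i_n\text{ distinct}}O\big(N\rho(E)(\lambda_{i_1}-r),\dots,N\rho(E)(\lambda_{i_n}-r)\big).\tag{1}$$
Fix $R$ so that only points within $R/N$ of $r$ contribute to (1).

**Theorem 1.** *Suppose the coordinates have a density $\varphi$ with all moments finite and*
$$|(\log\varphi)^{(j)}(x)|\le C(1+|x|)^C,\qquad 1\le j\le 62.\tag{2}$$
*The diagonal coordinates of a Wigner matrix may have a different density of this kind. Let $c_0=10^{-4}$.*

*(a) There is a coupling such that, for every fixed $\alpha\in(0,\frac12)$, with probability $1-O(N^{-c_0})$,*
$$\sum_{\alpha N\le k\le(1-\alpha)N}|\nabla\lambda_k-\nabla\lambda^G_k|\le N^{-c_0}.$$

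*(b) For every $n$ and every continuous $O$, $\ \langle O\rangle_\lambda-\langle O\rangle_{\lambda^G}\to0$.*

*(c) Let $0<\gamma<c_0$ and $\Lambda(s)=N^{\gamma-1}\#\{k:|\lambda_k-E|\le N^{-\gamma},\ N\nabla\lambda_k\le s\}$. Then $\int g(s)\,\mathbb E[\Lambda(s)-\Lambda^G(s)]\,ds\to0$ for all $g\in C_c(\mathbb R)$.*

Parts (b) and (c) contain Theorems 3.1 and 3.2 of [ESYY]. Those assume a logarithmic Sobolev inequality, which implies that all moments are finite. They also assume symmetric entries in the covariance case, and in (b) a number of derivatives depending on $n$. The general theorem is stated in Section 5.

### Previous proofs

Stronger conclusions are known. Smoothness can be removed [TV, EY, PY], and for Wigner matrices so can the energy average [BEYY, LSY]. I do not recover these extensions.

The simplest earlier proofs that I know are the following.

* The local relaxation flow [ESYY, EY] combines the Bakry–Émery method for an auxiliary dynamics with a local law that locates the eigenvalues to within $N^{-1/2-\varepsilon}$.
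* Bourgade [Bo] combines optimal rigidity, a stochastic advection equation and a localized maximum principle.
* Bourgade and Huang [BH] combine the local semicircle law, a cumulant expansion and their theorem that loop equations characterize $\mathrm{Sine}_\beta$.
* For $\beta=2$, one can combine a local law with exact formulas [EPRSY, Hi].

Each needs a local law and then a second substantial argument.

### What is new

The inequality of Lemma 1, which follows from one summation by parts, replaces both of these steps. The only information needed on eigenvalue locations is the textbook global law, which we prove with error $N^{-1/14}$. Apart from elementary matrix and moment inequalities, the only result quoted in the proof of Theorem 1 is Dyson's equation (3).

Several ingredients are borrowed. The common-noise coupling is from [BEYY]. The sign structure of the gap equation was observed by Tsai [Ts] (see also [MV]), who used it for comparison. That order preservation leads to $L^1$ contraction and to cancellation of discrepancies is a classical theme [CT, Li]. The reverse heat flow is from [EPRSY].

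## 2. The dissipation inequality

Let the *particles* $x_1<\dots<x_N$ be the eigenvalues of a Wigner matrix, or the singular values of $A$. If the coordinates perform independent standard Brownian motions, then
$$dx_i=\sigma\,dB_i+\Big(\theta\sum_{j\ne i}\frac1{x_i-x_j}+p_i(x)\Big)ds.\tag{3}$$
For Wigner matrices, $\sigma^2=2/(\beta N)$, $\theta=1/N$ and $p=0$. For covariance matrices, $\sigma^2=1/(\beta M)$, $\theta=1/(2M)$ and
$$p_i(x)=\theta\Big(\sum_{j\neq i}\frac1{x_i+x_j}+\frac{M-N+1-1/\beta}{x_i}\Big).$$
Equation (3) has a unique strong solution. Its particles stay distinct, and positive in the covariance case [AGZ, §4.3; KT; GM]. We use that $\theta\ge c/N$ and $p_1\ge\dots\ge p_N\ge0$.

Let $x$ and $y$ solve (3) with the same $B$. Then $u=x-y$ is differentiable, and
$$\dot u=\mathcal Lu+p(x)-p(y),\qquad(\mathcal Lf)_i=\sum_{j\ne i}a_{ij}(f_j-f_i),\qquad a_{ij}=\frac{\theta}{(x_i-x_j)(y_i-y_j)}.$$
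The coefficients $a_{ij}$ are positive and symmetric, and they increase as $i$ moves towards $j$.

For $i<j$, define
$$e_{ij}=\sum_{i\le k<j}|\nabla u_k|-|u_j-u_i|=2\min\Big(\sum_{i\le k<j}(\nabla u_k)_+,\ \sum_{i\le k<j}(\nabla u_k)_-\Big).$$
This measures how much of $\nabla u$ can cancel on $[i,j]$. It is nonnegative and increases with the interval. With $w_k=\min(k,N-k)/N$, put
$$V=\sum_kw_k|\nabla u_k|,\qquad D=\sum_kw_k\sum_{j>k+1}(a_{k+1,j}-a_{kj})\,e_{k+1,j},\qquad P=\frac1N\sum_i\big(p_i(x)+p_i(y)\big).$$
Every term of $D$ is nonnegative.

**Lemma 1.** *At almost every time, $\dot V\le-D+P$.*

*Proof.* For any vector $f$,
$$\nabla(\mathcal Lf)_k=\sum_{j>k+1}(a_{k+1,j}-a_{kj})(f_j-f_{k+1})+\sum_{j<k}(a_{kj}-a_{k+1,j})(f_k-f_j)-d_k\nabla f_k,$$
where $d_k=\sum_{j>k}a_{kj}+\sum_{j\le k}a_{k+1,j}$. The coefficients in both sums are nonnegative.

Let $\hat u$ be a nondecreasing vector with $\nabla\hat u_k=|\nabla u_k|$. Then $|u_j-u_i|=\hat u_j-\hat u_i-e_{ij}$ for $i<j$. Comparing the formula above for $u$ and for $\hat u$, term by term, gives
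$$\frac d{ds}|\nabla u_k|\le\nabla(\mathcal L\hat u)_k-\sum_{j>k+1}(a_{k+1,j}-a_{kj})e_{k+1,j}-\nabla\big(p(x)+p(y)\big)_k .$$
Here we used $\nabla p\le0$.

Multiply by $w_k$ and sum. Summation by parts reads $\sum_kw_k\nabla f_k=\sum_i\psi_if_i$, where $\psi_i=w_{i-1}-w_i$ is nondecreasing and $|\psi_i|\le1/N$. So the last term contributes at most $P$. The first contributes
$$\sum_i\psi_i(\mathcal L\hat u)_i=-\sum_{i<j}a_{ij}(\psi_j-\psi_i)(\hat u_j-\hat u_i)\le0.\qquad\square$$

## 3. Two consequences of Schur's formula

This section follows standard lines; compare [Ba] and [ESY].

Let $z=r+i\eta$ and $m=\frac1N\sum_i(\lambda_i-z)^{-1}$. Fix $j$. Let $\xi$ be the vector of coordinates in column $j$ of $H$ (without the diagonal entry), or of $A$. Let $\mu_l$ be the eigenvalues of $H$ with row and column $j$ removed, or of $AA^*$ with column $j$ of $A$ removed. Let $\Pi_l$ be the corresponding eigenprojections, viewed as real projections of rank $\beta$.

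The pairs $(\mu_l,\Pi_l)$ are independent of $\xi$, and the $\mu_l$ interlace the eigenvalues of $H$, or of $AA^*$. Schur's formula says that $m=\frac1N\sum_jZ_j^{-1}$, where, in the two cases,
$$Z_j=h_{jj}-z-\frac1{\beta N}\sum_l\frac{|\Pi_l\xi|^2}{\mu_l-z},\qquad Z_j=-z-\frac z{\beta M}\sum_l\frac{|\Pi_l\xi|^2}{\mu_l-z}.\tag{4}$$
All terms have nonpositive imaginary part, so $|Z_j|\ge\eta$.

**Lemma 2 (global law).** *Suppose only that the coordinates are independent, with bounded fourth moments, means $O(N^{-2})$ and variances $1+O(N^{-2})$. Let $F_N$ be the empirical distribution function of $\lambda$, and $F$ the distribution function of $\rho$. Then $\mathbb E\|F_N-F\|_\infty\le CN^{-1/14}$.*

*Proof.* Put $Z(m)=z+m$, or $Z(m)=z-1+d+dzm$, respectively. The Stieltjes transform $m_0$ of $\rho$ satisfies $1+m_0Z(m_0)=0$.

Let $|r|\le6$ and $\eta\le1$. Given the $(\mu_l,\Pi_l)$, the variable $Z_j$ has variance $O(1/(N\eta^2))$. By interlacing, its conditional mean is $-Z(m)+O(1/(N\eta))$. Hence
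$$\mathbb E|1+mZ(m)|\le\frac1N\sum_j\mathbb E\frac{|Z_j+Z(m)|}{|Z_j|}\le CN^{-1/2}\eta^{-2}.$$
Now $1+mZ(m)$ is the product of $m-m_0$ with $Z(m)+m_0$, or with $Z(m)+dzm_0$, respectively. The second factor has imaginary part at least $\eta$. So $\mathbb E|m-m_0|\le CN^{-1/2}\eta^{-3}$.

The functions $\operatorname{Im}m/\pi$ and $\operatorname{Im}m_0/\pi$ are the densities of the two laws after Cauchy smoothing at scale $\eta$. The second has mass $O(\eta)$ outside $[-6,6]$. Smoothing moves all but $O(\sqrt\eta)$ of the mass by at most $\sqrt\eta$, and $\rho$ is bounded. Therefore
$$\|F_N-F\|_\infty\le C\int_{-6}^6|m-m_0|\,dr+C\sqrt\eta.$$
Take $\eta=N^{-1/7}$. $\square$

The next lemma is needed only for uniform integrability in part (b).

**Lemma 3.** *Under the hypotheses of Theorem 1, $\mathcal N=\#\{i:|\lambda_i-r|\le1/N\}$ satisfies $\mathbb E\mathcal N^q\le C_q$ for all $q\geq2$, uniformly for $r\in\operatorname{supp}\rho$.*

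*Proof.* Let $\Pi$ be a fixed orthogonal projection of rank $k\ge2q$. The vector $S=(-\varphi'(\xi_i)/\varphi(\xi_i))_i$ has independent centred entries with all moments finite. The Marcinkiewicz–Zygmund inequality gives $\|\langle v,S\rangle\|_q\le C_q$ for unit vectors $v$. Hence $\|\Pi S\|_q\le C_q\sqrt k$.

With $X=(|\Pi\xi|^2+\epsilon)^{1/2}$ we have $\operatorname{div}(X^{-q}\Pi\xi)\ge(k-q)X^{-q}$. Integration by parts and Hölder's inequality give
$$(k-q)\,\mathbb EX^{-q}\le\mathbb E\big[X^{-q}\langle\Pi\xi,\Pi S\rangle\big]\le C_q\sqrt k\,(\mathbb EX^{-q})^{1-1/q}.$$
Letting $\epsilon\to0$, we obtain $\big\|k|\Pi\xi|^{-2}\big\|_{q/2}\le C_q$.

Take $\eta=1/N$ in (4). Let $\Pi^{(j)}$ be the sum of the $\Pi_l$ with $|\mu_l-r|\le1/N$. By interlacing, its rank $k_j$ is at least $\mathcal N-1$. Also $|\operatorname{Im}Z_j|\ge c|\Pi^{(j)}\xi|^2$ and $\mathcal N\le2\operatorname{Im}m$. Thus
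$$\mathcal N^2\,\mathbf 1_{\mathcal N>2q}\le\frac CN\sum_jk_j|\Pi^{(j)}\xi|^{-2}\,\mathbf 1_{k_j\ge2q}.$$
By independence, the right side is bounded in $L^{q/2}$. $\square$

## 4. Proof of Theorem 1

Set
$$t=N^{-1/15},\qquad\kappa=N^{-1/1680},\qquad\ell=\kappa^5t,\qquad\text{so that}\quad\kappa^3\ell=N^{-1/14}.$$
What matters is that $t$ exceeds the error in Lemma 2 by a power of $N$.

### Step 1. Reverse heat flow

Let $\varphi_s=\sum_{j=0}^{30}(-s/2)^j\varphi^{(2j)}/j!$. Then
$$\partial_s\big(e^{s\partial^2/2}\varphi_s\big)=\frac{(s/2)^{30}}{2\cdot30!}\,e^{s\partial^2/2}\varphi^{(62)},\qquad\text{so}\qquad\|e^{t\partial^2/2}\varphi_t-\varphi\|_1\le Ct^{31}.$$
The function $\varphi_t$ has integral 1, mean 0 and second moment $1-t$. By (2), $|\varphi_t-\varphi|\le tQ\varphi$ for a fixed polynomial $Q\ge0$. Its negative part is therefore at most $(tQ)^{31}\varphi$.

Let $\tilde\varphi$ be the positive part of $\varphi_t$, normalized to be a probability density. It has mean $O(t^{31})$, variance $1-t+O(t^{31})$ and bounded fourth moment. Moreover $\|e^{t\partial^2/2}\tilde\varphi-\varphi\|_1\le Ct^{31}$. Treat the diagonal density in the same way.

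Start $x$ from a matrix whose coordinates have density $\tilde\varphi$. Start $y$ from an independent matrix with centred Gaussian coordinates of variance $1-t$. Run both by (3) with the same noise.

Then $y(t)$ has the law of the Gaussian particles. The law of $x(t)$ is within total variation distance $CN^2t^{31}=CN^{-1/15}$ of that of the particles of $H$. At each time $s\in[0,t]$, Lemma 2 applies to both systems after division by $\sqrt{1-t+s}$.

### Step 2. A time with small dissipation

Write $\|x\|^2=\frac1N\sum x_i^2$. Taking traces shows that $\mathbb E\|x\|^2+\mathbb E\|y\|^2\le C$ on $[0,t]$. Also
$$V\le\sum_kw_k(\nabla x_k+\nabla y_k)\le\|x\|+\|y\|,$$
so $\mathbb EV^2\le C$.

When (3) is summed over $i$, the pair interaction cancels. By the Hoffman–Wielandt inequality (in its singular-value form for $A$),
$$\mathbb E\int_0^t\frac1N\sum_ip_i(x)\,ds=\frac1N\sum_i\mathbb E[x_i(t)-x_i(0)]\le\sqrt t.$$
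The same holds for $y$. Lemma 1 now gives $\int_0^t\mathbb ED\,ds\le C$. So there is a deterministic $s\in[0,t]$ with
$$\mathbb ED(s)\le C/t,\qquad\text{and}\qquad\mathbb EV(t)\le\mathbb EV(s)+2\sqrt t.\tag{5}$$

### Step 3. Small dissipation forces small $V$

We work at this time $s$. Let $F_s$ be the limiting distribution function of the particles, dilated by $\sqrt{1-t+s}$. Let $\Omega$ be the event that $F_s(x_i)$ and $F_s(y_i)$ are within $\kappa^2\ell$ of $i/N$ for all $i$. By Lemma 2, $\mathbb P(\Omega^c)\le C\kappa$.

The density $F_s'$ is bounded, is positive inside its support, and vanishes like a square root at the edges. In particular $F_s'\ge c\kappa$ where $\kappa/4\le F_s\le1-\kappa/4$. Put $L=\lfloor N\ell\rfloor$. On $\Omega$, for indices in $[\kappa N/2,(1-\kappa/2)N]$,
$$|x_i|\le C,\qquad c\ell\le x_{i+L}-x_i\le C\ell/\kappa,\qquad|u_i|\le C\kappa\ell.\tag{6}$$
The first two bounds hold for $y$ too.

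Let $i_-$ and $i_+$ be the smallest and largest multiples of $L$ in $[\kappa N,(1-\kappa)N]$. Write $\sum'_i$ for the sum over multiples of $L$ in $[i_-,i_+)$. For such $i$ and for $i+L\le j\le i+2L$, (6) gives
$$\sum_{k=i-L}^{i-1}(a_{k+1,j}-a_{kj})=a_{ij}-a_{i-L,j}\ge a_{ij}\,\frac{x_i-x_{i-L}}{x_j-x_{i-L}}\ge\frac{c\kappa^3}{N\ell^2}.$$
For these $k$ and $j$ we have $w_k\ge\kappa/2$ and $e_{k+1,j}\ge e_{i,i+L}$. Keeping only these terms of $D$ yields
$$D\ge c\kappa^4\ell^{-1}{\sum_i}'e_{i,i+L}.$$
Consequently, on $\Omega$,
$$\sum_{i_-\le k<i_+}|\nabla u_k|={\sum_i}'\big(e_{i,i+L}+|u_{i+L}-u_i|\big)\le C\kappa^{-4}\ell D+C\kappa=C\kappa(tD+1).$$
The weights take care of the edges. On $\Omega$, by Cauchy–Schwarz,
$$\sum_{k<i_-}w_k|\nabla u_k|\le\frac1N\sum_{i<i_-}(x_{i_-}-x_i+y_{i_-}-y_i)\le C\sqrt\kappa\,(1+\|x\|+\|y\|).$$
The sum over $k\ge i_+$ obeys the same bound. Finally, $\mathbb E[V\mathbf 1_{\Omega^c}]\le C\sqrt\kappa$. With (5), we conclude that
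$$\mathbb EV(t)\le C\sqrt\kappa=CN^{-1/3360}.$$

For Wigner matrices, (a) follows from Markov's inequality and Step 1. For covariance matrices, use also
$$\nabla(x^2)_k-\nabla(y^2)_k=(x_k+x_{k+1})\nabla u_k+(u_k+u_{k+1})\nabla y_k.$$
By Lemma 2, with probability $1-O(N^{-1/28})$, all the $x_k,y_k$ involved are bounded and $|u_k|\le C_\alpha N^{-1/28}$. This proves (a).

### Step 4. Correlation functions

Use the coupling of (a). Let $T$ be an increasing piecewise linear map with $T(\lambda_i)=\lambda_i^G$ and nodes only at the $\lambda_i$. Let $I'\subset\{\rho>0\}$ be a compact interval containing $I$ in its interior. By (a) and Lemma 2,
$$\int_{I'}|T'-1|+\sup_{r\in I'}|T(r)-r|\to0\quad\text{in probability}.\tag{7}$$
Put $\epsilon(r)=N\int_{r-2R/N}^{r+2R/N}|T'-1|$. By (7) and Fubini, $\epsilon\to0$ in measure for $\mathbb P\otimes dr$, $r\in I$.

Let $\mathcal N(r)$ count the $\lambda_i$ within $2R/N$ of $r$. For these indices, $N(\lambda_i^G-T(r))$ and $N(\lambda_i-r)$ differ by at most $\epsilon(r)$. If $\epsilon(r)<R$, no other index contributes to $Y(r)$ or $Y^G(T(r))$, since $T$ is increasing. Now $O$ is uniformly continuous, and $\mathcal N(r)$ is tight by Lemma 3. Hence
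$$Y^G(T(r))-Y(r)\to0\quad\text{in measure}.$$

Let a subscript $K$ denote truncation to $[-K,K]$. Bounded convergence, followed by a change of variables and (7), gives
$$\mathbb E\int_IY_K(r)\,dr=\mathbb E\int_IY^G_K(T(r))\,dr+o(1)=\mathbb E\int_IY^G_K(r)\,dr+o(1).$$
By Lemma 3, $Y(r)$ and $Y^G(r)$ are bounded in $L^2$. Removing the truncation from the two outer terms thus costs $O(1/K)$. Letting $K\to\infty$ proves (b).

For (c), the function $\tilde g(v)=\int_v^\infty g$ is bounded and Lipschitz, and
$$\int g\Lambda=N^{\gamma-1}\sum_{k:\,|\lambda_k-E|\le N^{-\gamma}}\tilde g(N\nabla\lambda_k).$$
This is always $O(N^\gamma)$. By Lemma 2 and (a), with probability $1-O(N^{-c_0})$ the index sets for $\lambda$ and $\lambda^G$ differ in $O(N^{1-c_0})$ elements, and the two statistics differ by $O(N^{\gamma-c_0})$. So the expectations differ by $O(N^{\gamma-c_0})$. $\blacksquare$

## 5. The general relaxation theorem

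Let $\beta\ge1$, and let $U$ be smooth and convex with $U(x)\to\infty$ as $|x|\to\infty$. Let $\mu$ be the probability density proportional to
$$\prod_{i<j}(x_j-x_i)^\beta\prod_ie^{-\beta NU(x_i)}\qquad\text{on }\Sigma=\{x_1<\dots<x_N\}.$$
In the *half-line case*, multiply this by $\prod_{i<j}(x_i+x_j)^\beta\prod_ix_i^{\beta c_N}$, where $c_N\ge1$, and add the condition $x_1>0$ to $\Sigma$.

Let $\nu_t=f_t\mu$ be the law at time $t$ of the diffusion
$$dX=N^{-1/2}dB+(2N)^{-1}\operatorname{grad}\log\mu(X)\,dt.$$
As usual for $\beta\ge1$, it stays in $\Sigma$. Let $\rho$ now be any continuous, compactly supported probability density, with $i/N$-quantiles $\gamma_i\in\operatorname{supp}\rho$. For some $\varepsilon>0$, assume the following, uniformly in $t\ge t_0=N^{-2\varepsilon}$.

* **(III)** $\mathbb E_{\nu_t}\sum_i(x_i-\gamma_i)^2\le CN^{-2\varepsilon}$.
* **(IV)** Given a compact interval $I_0\subset\{\rho>0\}$ and $\sigma,q>0$, we have $\nu_t(\#\{i:x_i\in J\}\ge KN|J|)\le CK^{-q}$ for all $K\ge1$ and all intervals $J\subset I_0$ with $|J|\ge N^{\sigma-1}$.

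**Theorem 2.** *Let $O$ be bounded, measurable and compactly supported, and let $\delta,\varepsilon'>0$. For $t\ge N^{-2\varepsilon+\delta}$,*
$$|\langle O\rangle_{\nu_t}-\langle O\rangle_\mu|\le CN^{\varepsilon'}\big(b^{-1}\zeta+b^{-1/2}N^{-\delta/2}\big),\qquad\zeta=N^{-(1+2\varepsilon)/3}.$$
*The constant is uniform as $b$ decreases. One may instead take $\zeta=N^{-1+A}$, with $A>0$, if for every $\alpha>0$, uniformly in these $t$,*
$$\nu_t\Big(\max_{\alpha N\le i\le(1-\alpha)N}|x_i-\gamma_i|\ge N^{-1+A}\Big)\le C_\alpha/N.\tag{8}$$

This contains both bounds of [ESYY, Theorem 2.1]. Their Assumption II, their entropy hypothesis and the continuity of $O$ are not needed.

The proof uses no auxiliary equilibrium measure and no Bakry–Émery computation. Step 1 is the coupling of [ATW]. For ideas related to Step 2 see [CG, EHL], and for partial triangular maps as in Step 3 see [ALZ].

### Step 1. Entropy

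Start two copies from independent $X_0\sim\nu_{t_0}$ and $\tilde X_0\sim\mu$, with the same noise. Put $s=t-t_0$. Until they meet, give $\tilde X$ an extra drift of length $|X_0-\tilde X_0|/s$ directed towards $X$.

Since $\log\mu$ is concave, their distance decreases at least at this speed. So $\tilde X_s=X_s\sim\nu_t$. Without the extra drift, $\tilde X_s$ would have law $\mu$. Girsanov's theorem therefore gives
$$S:=\int f_t\log f_t\,d\mu\le\frac N{2s}\,\mathbb E|X_0-\tilde X_0|^2 .$$
The expectation is finite, so $\nu_t\to\mu$ in total variation as $t\to\infty$. Hence (III), (IV) and, if assumed, (8) hold for $\mu$ too. Applying (III) to both initial laws gives $S\le CN^{1-\delta}$.

We record two consequences of (III) for $\mu$.

* *In the half-line case, $c_N\le CN$.* Indeed, $\mu(x_N\le C)\ge\frac12$. On this event $\mu(2x)\ge2^{c_NN}e^{-CN^2}\mu(x)$, while $\mu$ has total mass 1. Note also that $\rho=0$ on $(-\infty,0]$.
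* *We have $\varepsilon\le1$, so $\zeta\ge1/N$.* Otherwise put $\eta=N^{-(\varepsilon-1)/2}$. The event $\max_i|x_i-\gamma_i|\le\eta/N$ has probability $1-o(1)$. Shifting one bulk particle by $3\eta/N$ maps it to a disjoint event and changes $\log\mu$ by $O(\eta\log N)=o(1)$. This is impossible.

### Step 2. Transport

Call a map $\Psi$ *triangular* if $\Psi_k$ depends only on $x_1,\dots,x_k$ and increases in $x_k$. Put $J_\Psi=\prod_k\partial_k\Psi_k$. Integrating one variable at a time gives
$$\int_\Sigma h(\Psi(x))J_\Psi(x)\,dx\le\int h\qquad(h\ge0).\tag{9}$$
Between two absolutely continuous laws there is a triangular transport, the Knothe map, and it satisfies the change-of-variables identity [BKM]. Thus there is a triangular $T$ such that $x\sim\mu$ gives $y=T(x)\sim\nu_t$, and $\mu(x)=f_t(y)\mu(y)J_T(x)$ almost surely.

Put $r_k=\log(\nabla y_k/\nabla x_k)$ for $k<N$, $r_N=0$, and $s_k=\log\partial_kT_k$. Let $\Psi(x)=(x+y)/2$. Since $\mu(x)/\prod_k\nabla x_k$ is log-concave,
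$$\mu(\Psi(x))\ge\sqrt{\mu(x)\mu(y)}\,\prod_k\cosh\frac{r_k}2.$$
Also $J_\Psi=\sqrt{J_T}\prod_k\cosh(s_k/2)$. Now (9) with $h=\mu$ yields
$$\mathbb E\Big[f_t(y)^{-1/2}\prod_k\cosh\frac{r_k}2\cosh\frac{s_k}2\Big]\le1.$$
By Jensen's inequality, $\sum_k\mathbb E\log(\cosh\frac{r_k}2\cosh\frac{s_k}2)\le S/2$. Hence
$$\sum_k\mathbb E\,\omega_k^2\le CN^{1-\delta},\qquad\omega_k:=\min(1,|r_k|+|s_k|).\tag{10}$$

### Step 3. One local observable

Choose compact intervals $I\subset I_1\subset I_0\subset\{\rho>0\}$, each in the interior of the next. Let $K=N^\sigma$ with $\sigma>0$ small. Call $x$ *regular* if every subinterval of $I_0$ of length $1/N$ contains at most $K$ particles. By (IV), under both laws the irregular configurations have probability $O(N^{-q})$ for every $q$.

Let $i\le j$ and $\omega=\sum_{k=i}^j\omega_k$. Let $G$ be a measurable function of $\nabla x_i,\dots,\nabla x_{j-1}$ with $|G|\le1$, vanishing unless $x_j-x_i\le C/N$. We claim that
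$$|\mathbb EG(y)-\mathbb EG(x)|\le CK^3\,\mathbb E\omega+C\,\mathbb P(x\text{ is irregular or }x_i\notin I_1).\tag{11}$$

We transplant these gaps from $y$ into $x$. Let $\Delta$ be $(y_j-y_i)-(x_j-x_i)$, truncated to $[-\frac1{2N},\frac1{2N}]$. Define the triangular map
$$\Psi_k(x)=\begin{cases}x_k,&k\le i,\\ x_i+y_k-y_i,&i<k\le j,\\ x_k+\Delta\,(1-N(x_k-x_j))_+,&k>j.\end{cases}$$
Let $\mathcal A$ be the event that $x$ is regular, $x_i\in I_1$, $G(y)\ne0$ and $\omega\le c$, with $c$ small. On $\mathcal A$ the truncation is inactive and $G(\Psi(x))=G(y)$. At most $CK$ particles move, each by $O(\omega/N)$, and every gap changes by a factor $1+O(\omega)$.

For a moved particle $k$, the terms $\log|x_k-x_l|$ therefore change in total by at most
$$C\omega\sum_{l\ne k}\min\Big(1,\frac1{N|x_k-x_l|}\Big)\le C\omega K\log N.$$
The other terms of $\log\mu$ change by $O(\omega)$ per moved particle, using $c_N\le CN$. Also $\log J_\Psi=O(K\omega)$. If $G\ge0$, then (9) with $h=G\mu$ gives
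$$\mathbb EG(x)\ge\mathbb E\big[\mathbf 1_{\mathcal A}\,G(y)(1-CK^3\omega)\big].$$
Since $\mathbb P(\omega>c)\le C\mathbb E\omega$, this bounds $\mathbb EG(y)-\mathbb EG(x)$ from above as in (11).

For general $G$, choose a compactly supported Lipschitz function $\chi$ of $N(x_j-x_i)$ with $|G|\le\chi\le1$. Then $|\chi(y)-\chi(x)|\le C\omega$. Applying the one-sided bound to $(\chi\pm G)/2$ proves (11).

### Step 4. Summation

On regular configurations $|Y(r)|\le CK^n$ for $r\in I$, which settles the case $b\le1/N$. So assume $b>1/N$. Under (8), we may assume $N^{-1+A}\le N^{-(1+2\varepsilon)/3}$.

Call $i$ *misplaced* if $|x_i-\gamma_i|>\zeta$ and one of $x_i,\gamma_i$ lies in $I_1$. Under both laws, the expected number of misplaced indices is at most $CN\zeta$. For the first choice of $\zeta$ this follows from (III), because $N^{-2\varepsilon}\zeta^{-2}=N\zeta$. For the second it follows from (8), with $\alpha$ small, and the ordering of the particles.

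Let $Y_{ij}$ be the part of the sum (1) with smallest index $i$ and largest index $j$. Put $G_{ij}=N\int_{\mathbb R}Y_{ij}(r)\,dr$. This depends only on the gaps between $i$ and $j$, and vanishes unless $x_j-x_i\le2R/N$. It is $O(K^n)$ for $j\le i+CK$. For regular $x$,
$$N\int_IY(r)\,dr=\sum_{i:\,\gamma_i\in I}\ \sum_{j=i}^{i+CK}G_{ij}+O\Big(K^C\big(N\zeta+\#\{\text{misplaced indices}\}\big)\Big).$$
Indeed, an index $i$ contributes equally to the integral and to the double sum unless it is misplaced or $\gamma_i$ lies within $\zeta+R/N$ of an endpoint of $I$.

There are at most $CNb$ indices with $\gamma_i\in I$. Such an index is misplaced if $x_i\notin I_1$. Apply (11) to each $G_{ij}$, and then use Cauchy–Schwarz and (10):
$$Nb\,|\langle O\rangle_{\nu_t}-\langle O\rangle_\mu|\le CK^C\Big(N\zeta+\sqrt{Nb\cdot N^{1-\delta}}\Big).$$
The exponent of $K$ depends only on $n$. Choose $\sigma$ so that $K^C\le N^{\varepsilon'}$. $\blacksquare$
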